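\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
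\DeclareMathOperator{\capa}{cap}

\newenvironment{labeledlist}[1]
{ \renewcommand{\theenumi}{({#1}\arabic{enumi})}
  \renewcommand{\labelenumi}{({#1}\arabic{enumi})}
  \begin{enumerate} }
{ \end{enumerate} }

\begin{document}

\title{Exact gauge functions on self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A Bedford--McMullen carpet with non-uniform fibres is known to have
  infinite Hausdorff measure in its dimension. We prove that no gauge
  function corrects this: on any Lalley--Gatzouras sponge with
  non-uniform fibres, every Hausdorff measure is zero or
  non-$\sigma$-finite. For the carpets, we also find the constant at
  which the measures in the scale of Peres drop from infinity to zero.
\end{abstract}

\maketitle

\section{Introduction}

The simplest self-affine sets beyond the self-similar ones are the
carpets of Bedford \cite{Bedford1984} and McMullen
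\cite{McMullen1984}. Fix integers $2 \le m_1 < m_2$, cut the unit
square into $m_1$ columns and $m_2$ rows, and select at least two of
the resulting rectangles. Let $\fii_i(x) = (x_1/m_1,x_2/m_2)+t_i$,
$i \in I$, map the square onto the selected rectangles. The
\emph{carpet} is the nonempty compact set $E$ with
$E = \bigcup_{i \in I} \fii_i(E)$. If the $j$th nonempty column
contains $z_j$ rectangles, then the Hausdorff dimension of $E$ is
\begin{equation} \label{eq:dimension}
  \gamma = \frac{\log \sum_j z_j^\alpha}{\log m_1}, \qquad
  \text{where } \alpha = \frac{\log m_1}{\log m_2}.
\end{equation}
The carpet has \emph{uniform fibres} if the numbers $z_j$ are equal,
and then $0<\HH^\gamma(E)<\infty$. Otherwise one has to look for a
finer measure. A \emph{gauge function} is a continuous nondecreasing
function $h \colon [0,\infty) \to [0,\infty)$ which vanishes exactly at
the origin, and $\HH^h$ is the Hausdorff measure in which a covering
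set $U$ costs $h(\diam(U))$. We call $h$ \emph{exact} for $E$ if
$\HH^h|_E$ is nonzero and $\sigma$-finite. Exact gauge functions exist
for random recursive constructions \cite{GrafMauldinWilliams1988} and
for SLE curves \cite{OpenAI2026}. They do not exist for a compact set
constructed by Davies \cite{Davies1971} or for the Liouville numbers
\cite{ElekesKeleti2006}.

For a carpet with non-uniform fibres, Peres \cite{Peres1994} proved that
$\HH^\gamma|_E$ is not $\sigma$-finite. In fact, he showed that
the measure is infinite in the gauge
\begin{equation} \label{eq:peres}
  h_c(r) = r^\gamma \exp\biggl( -\frac{c|\log r|}{(\log|\log r|)^2}
  \biggr)
\end{equation}
if $c>0$ is small, and that it vanishes if the exponent $2$ is replaced
by a smaller one. A positive and finite value can be excluded by using
the fact that the cylinders of one level are translates of each other;
see \cite{Peres1994} and \cite[Chapter 4]{BishopPeres2017}. That
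argument does not reach $\sigma$-finite measures. Lalley and Gatzouras
\cite{LalleyGatzouras1992} allowed rectangles of different sizes and
showed that the measure in the dimension is positive and finite only
for uniform fibres. Qiu and Wang \cite{QiuWang2024} obtained a
corresponding dichotomy for Bara\'nski carpets. Peres and Solomyak
\cite{PeresSolomyak2013} proved that the multiplicative golden mean
shift also has infinite measure in its dimension. The analogues of the
carpets in higher dimensions, called sponges, were studied by Kenyon and
Peres \cite{KenyonPeres1996} and by Das and Simmons
\cite{DasSimmons2017}. To our knowledge, it has remained open whether
a carpet with non-uniform fibres can have an exact gauge function, and
also where the transition in the scale \eqref{eq:peres} takes place.

We answer both questions. Our main result, Theorem \ref{thm:main},
states that a Lalley--Gatzouras sponge in $\R^d$ with non-uniform
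fibres has no exact gauge function. No regularity of the gauge is
assumed. In Theorem \ref{thm:critical}, we compute a constant $c_*$
such that $\HH^{h_c}(E)$ is infinite for $c \le c_*$ and zero for
$c>c_*$.

The method has a parallel in the study of separation conditions. Schief
\cite{Schief1994}, following Bandt and Graf \cite{BandtGraf1992},
picked a piece of a self-similar set with as many neighbours as
possible and observed that its copies have no room for new ones.
K\"aenm\"aki and Vilppolainen \cite[Theorems 3.9 and
4.7]{KaenmakiVilppolainen2008} carried this over to Moran
constructions, where one only counts clusters of pieces and uses the
fact that a surplus occurring once can be repeated at infinitely many
scales. Our argument concerns mass in place of neighbours. If $h$
is exact, then there is an extremal set which has no room for new mass
near its typical points. Any measure preserving rearrangement of the
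construction with bounded clusters must therefore map this set nearly
onto itself, and on a sponge this is too much symmetry.

The extremal set is constructed in Section \ref{sec:saturated}, under
assumptions that involve no mappings. Section \ref{sec:sponge} treats
sponges and Section \ref{sec:critical} the gauge functions
\eqref{eq:peres}. Among the examples of Section \ref{sec:examples}, we
show that the multiplicative golden mean shift has no exact gauge
function either.

\section{Saturated set} \label{sec:saturated}

Let $\Sigma$ be a compact metric space, let $\pi \colon \Sigma \to
\R^d$ be continuous, and put $E = \pi(\Sigma)$. Suppose that for each
$0<r<1$ we have a finite partition $\QQ(r)$ of $\Sigma$ into nonempty
sets which are both open and closed. These sets are called
\emph{cubes}, and $Q(\iii,r)$ is the cube of $\QQ(r)$ containing
$\iii \in \Sigma$. We assume that for some constant $C_0$
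\begin{labeledlist}{Q}
  \item $\QQ(r)$ refines $\QQ(r')$ when $r<r'$, and
    $\max_{Q \in \QQ(r)} \diam(Q) \to 0$ as $r \downarrow 0$,
    \label{Q1}
  \item $\diam(\pi(Q)) \le C_0r$ for all $Q \in \QQ(r)$, \label{Q2}
  \item a set of diameter at most $r$ meets $\pi(Q)$ for at most $C_0$
    cubes $Q \in \QQ(r)$. \label{Q3}
\end{labeledlist}
The last condition is the uniform finite clustering property of
\cite{KaenmakiVilppolainen2008}, stated for cubes.

Any two cubes are nested or disjoint, and only finitely many different
partitions occur for $r \ge \delta > 0$. Hence the martingale
convergence theorem has the following consequences for finite Borel
measures $\mu$ and $\nu$ on $\Sigma$. At $\mu$-almost every $\iii$, the
ratio $\nu(Q(\iii,r))/\mu(Q(\iii,r))$ has a finite limit as
$r \downarrow 0$, and the limit is zero if $\nu$ and $\mu$ are mutually
singular. If $f$ is a bounded Borel function, then $\mu$-almost every
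$\iii$ is a \emph{Lebesgue point}: the $\mu$-average of $|f-f(\iii)|$
over $Q(\iii,r)$ tends to zero.

Fix a gauge function $h$. For $A \subset \Sigma$, let
\begin{equation*}
  \NN(A) = \lim_{\delta \downarrow 0} \inf\Bigl\{ \sum_k h(r_k) :
  A \subset \bigcup_k Q(\iii_k,r_k) \text{ and } r_k \le \delta \Bigr\}.
\end{equation*}
By \ref{Q1}, this is a metric outer measure and thus a Borel measure.
We call a Borel measure $\nu$ on $\Sigma$ \emph{admissible} if
$\nu(Q) \le h(r)$ for all $0<r<1$ and $Q \in \QQ(r)$, and for a Borel
set $A$ we put
\begin{equation*}
  \capa(A) = \sup\{ \nu(A) : \nu \text{ is admissible} \}.
\end{equation*}
Evidently $\capa$ is subadditive and $\capa(A) \le \NN(A)$. The next two
lemmas are standard.

\begin{lemma} \label{thm:transfer}
  If $\HH^h|_E$ is $\sigma$-finite, then so is $\NN$. If $\HH^h(E)>0$,
  then there is a nonzero admissible measure.
\end{lemma}

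\begin{proof}
  By \ref{Q3}, the preimage of a set of diameter at most $r$ is covered
  by $C_0$ cubes of $\QQ(r)$. Thus $\NN(\pi^{-1}(A)) \le C_0\HH^h(A)$ for all
  $A \subset E$, which gives the first claim. If $\HH^h(E)>0$, then by
  Frostman's lemma \cite[Lemma 3.1.1]{BishopPeres2017} the set $E$
  supports a nonzero measure $\rho$ with $\rho(B) \le h(\diam(B))$ for
  all balls $B$. Take a measure $\nu$ on $\Sigma$ with $\nu \circ
  \pi^{-1} = \rho$. By \ref{Q2}, a bounded number of balls of diameter
  $r$ cover $\pi(Q)$ when $Q \in \QQ(r)$. So a positive multiple of $\nu$ is
  admissible.
\end{proof}

\begin{lemma} \label{thm:density}
  Suppose $\nu$ is a Borel probability measure on $\Sigma$ such that
  $\nu(Q(\iii,r))/h(r) \to 0$ as $r \downarrow 0$ for $\nu$-almost all
  $\iii$. Then $\HH^h|_E$ is not $\sigma$-finite.
\end{lemma}

\begin{proof}
  Let $A$ be a Borel set with $\NN(A)<\infty$ and let $\eps>0$. The set
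  of those $\iii \in A$ for which $\nu(Q(\iii,r)) \le \eps h(r)$
  for all $r \le \delta$ has $\nu$-measure at most $\eps\NN(A)$. Letting
  first $\delta$ and then $\eps$ tend to zero, we get $\nu(A)=0$. Hence
  $\NN$ is not $\sigma$-finite, and Lemma \ref{thm:transfer} applies.
\end{proof}

The following notion resembles the piece with the maximal
number of neighbours.

\begin{definition}
  A compact set $F \subset \Sigma$ is \emph{saturated} if
  $\mu = \NN|_F$ is a positive multiple of a nonzero admissible measure
  and
  \begin{equation*}
    \lim_{r \downarrow 0}
    \frac{\capa(Q(\iii,r) \setminus F)}{\mu(Q(\iii,r))} = 0
  \end{equation*}
  for $\mu$-almost all $\iii$.
\end{definition}

\begin{theorem} \label{thm:saturated}
  If $h$ is exact for $E$, then there is a saturated set.
\end{theorem}

\begin{proof}
  We first choose an extremal measure. The admissible measures form a
  compact metrizable space $\MM$ in the weak$^*$ topology. By Lemma
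  \ref{thm:transfer}, the open subset $\{ \nu \in \MM : \nu(\Sigma) > a
  \}$ is nonempty for some $a>0$. By the same lemma and inner
  regularity, there are compact sets $G_1 \subset G_2 \subset \cdots$
  of finite $\NN$-measure whose union has full $\NN$-measure. The sets
  $\{ \nu \in \MM : \nu(\Sigma \setminus G_n) \le a/4 \}$ are closed,
  and they cover $\MM$ because $\nu \le \NN$ for all $\nu \in \MM$.
  Baire's theorem gives a set $G = G_n$ and a nonempty open set
  $U \subset \MM$ such that
  \begin{equation} \label{eq:baire}
    \nu(\Sigma) > a \quad \text{and} \quad
    \nu(\Sigma \setminus G) \le a/4 \qquad \text{for all } \nu \in U.
  \end{equation}
  Multiplying an element of $U$ by a number slightly less than one, we
  find $\nu \in U$ and $0<\eps<1$ such that $\nu/(1-\eps)$ is admissible.
  By \ref{Q1}, there is $\delta>0$ such that $U$ contains every
  admissible measure which agrees with $\nu$ on the cubes of
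  $\QQ(\delta)$.

  For $\eta>0$, let $B_\eta$ be the Borel set of those $\iii \in G$ for
  which
  \begin{equation} \label{eq:surplus}
    \capa(Q(\iii,r) \setminus G) > \eta\,\nu(Q(\iii,r))
  \end{equation}
  holds for arbitrarily small $r$, and let $B = \bigcup_{\eta>0}
  B_\eta$. We claim that $\nu(B) \le a/4$. If not, then there are
  $\eta>0$ and a compact set $K \subset B_\eta$ with $\nu(K)>a/4$. We
  move the mass of $K$ out of $G$ by using the surplus
  \eqref{eq:surplus} at many scales.

  Fix an integer $J \ge 1/(\eps\eta)$. For $j = 1,\ldots,J$ in turn, we
  choose a finite cover $\CC_j$ of $K$ by disjoint cubes, and for each
  $Q \in \CC_j$ an admissible measure $\nu_{j,Q}$, so that
  \begin{itemize}
  \item[(a)] each $Q \in \CC_j$ belongs to $\QQ(r)$ for some $r \le
    \delta$ and misses the supports of all the measures chosen at the
    earlier steps,
  \item[(b)] $\nu_{j,Q}$ has compact support in $Q \setminus G$ and total mass
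    $\nu(Q \cap K)/(\eps J)$.
  \end{itemize}
  This is possible since the earlier supports form a compact set
  disjoint from $K$. Indeed, each point of $K$ lies in a cube satisfying
  (a) and \eqref{eq:surplus}, and from these cubes we extract a finite
  disjoint cover. The mass required in (b) is at most $\eta\nu(Q)$, so
  $\nu_{j,Q}$ is obtained by restricting and scaling down a measure
  given by \eqref{eq:surplus}. Now define
  \begin{equation*}
    \nu' = \nu|_{\Sigma \setminus K} + \sum_{j=1}^J \nu_j, \qquad
    \text{where } \nu_j = \eps \sum_{Q \in \CC_j} \nu_{j,Q}.
  \end{equation*}

  Let $P \in \QQ(r)$. If $P$ is not a proper subset of a cube of
  $\CC_j$, then it contains every cube of $\CC_j$ that it meets, and
  $\nu_j(P) = \nu(P \cap K)/J$. If this happens for all $j$, then
  $\nu'(P) = \nu(P)$. In particular, this is so when $P \in \QQ(\delta)$.
  In the remaining case, let $j$ be the largest index for which $P$ is
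  a proper subset of a cube of $\CC_j$. Then $\nu_k(P)=0$ for $k<j$ by
  (a), $\nu_j(P) \le \eps h(r)$ by admissibility, and $\nu_k(P) =
  \nu(P \cap K)/J$ for $k>j$. In both cases
  \begin{equation*}
    \nu'(P) \le \nu(P) + \eps h(r) \le h(r).
  \end{equation*}
  Thus $\nu' \in U$. But $\nu'(\Sigma \setminus G) \ge \nu(K) > a/4$,
  contrary to \eqref{eq:baire}. This proves the claim, and we conclude
  that $\nu(G \setminus B) > a/2$.

  The measure $\nu|_G$ has a density with respect to the finite measure
  $\NN|_G$. Hence there is a compact set $F \subset G \setminus B$ with
  $\NN(F)>0$ on which this density is bounded away from zero. Then
  $\mu = \NN|_F$ is at most a constant times $\nu$. Furthermore, for
  $Q = Q(\iii,r)$ we have
  \begin{equation*}
    \capa(Q \setminus F) \le \capa(Q \setminus G) +
    \NN|_{G \setminus F}(Q).
  \end{equation*}
  At $\mu$-almost every $\iii$, the first term is $o(\nu(Q))$ since
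  $\iii \in G \setminus B$, and $\nu(Q) = O(\mu(Q))$. The second term is
  $o(\mu(Q))$ since $\NN|_{G \setminus F}$ and $\mu$ are mutually
  singular. So $F$ is saturated.
\end{proof}

Let $M \ge 1$. We call a homeomorphism $\tau \colon \Sigma \to \Sigma$
with $\tau = \tau^{-1}$ an \emph{$M$-exchange} if it permutes the cubes
of $\QQ(r)$ for all small enough $r$ and if, for all $0<r<1$ and
$Q \in \QQ(r)$, the set $\tau(Q)$ meets at most $M$ cubes of $\QQ(r)$.
Only the following consequence of Theorem \ref{thm:saturated} is needed
later.

\begin{corollary} \label{thm:symmetry}
  If $h$ is exact for $E$, then there are a Borel probability measure
  $\mu$ on $\Sigma$ and a function $\eps(\iii,r) \ge 0$ such that
  \begin{enumerate}
  \item a positive multiple of $\mu$ is admissible,
  \item $\eps(\iii,r) \to 0$ as $r \downarrow 0$ for $\mu$-almost all
    $\iii$,
  \item for every $M$-exchange $\tau$ and every Borel set $A$ with
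    $A \cup \tau(A) \subset Q(\iii,r)$,
    \begin{equation*}
      |\mu(A) - \mu(\tau(A))| \le M\eps(\iii,r)\,\mu(Q(\iii,r)).
    \end{equation*}
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let $F$ be saturated and choose $C$ so that $C^{-1}\NN|_F$ is
  admissible. An $M$-exchange $\tau$ preserves $\NN$. Hence
  $\NN|_{\tau(F)}$ is the image of $\NN|_F$ under $\tau$, and
  $(MC)^{-1}\NN|_{\tau(F)}$ is admissible. If $A \cup \tau(A) \subset
  Q$, then
  \begin{equation*}
    \NN(A \cap F) = \NN(\tau(A) \cap \tau(F))
    \le \NN(\tau(A) \cap F) + MC\capa(Q \setminus F).
  \end{equation*}
  The same holds with $A$ and $\tau(A)$ interchanged. It remains to
  normalize $\NN|_F$.
\end{proof}

\section{Self-affine sponge} \label{sec:sponge}

Let $I$ be a finite set with $\#I \ge 2$. For $i \in I$, let
$\fii_i(x) = (\fii_{i,1}(x_1),\ldots,\fii_{i,d}(x_d))$, where
$\fii_{i,l}(u) = \lambda_l(i)u + t_l(i)$ maps $[0,1]$ into itself. We
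assume that
\begin{labeledlist}{G}
  \item $1 > \lambda_1(i) > \cdots > \lambda_d(i) > 0$ for all
    $i \in I$, \label{G1}
  \item if $i \ne j$, then $\fii_i \ne \fii_j$, and
    $\fii_{i,l}((0,1)) \cap \fii_{j,l}((0,1)) = \emptyset$ for the
    smallest $l$ with $\fii_{i,l} \ne \fii_{j,l}$. \label{G2}
\end{labeledlist}
The nonempty compact set $E = \bigcup_{i \in I} \fii_i(E)$ is then a
\emph{Lalley--Gatzouras sponge}, or briefly a \emph{sponge}. For $d=2$,
these are the carpets of \cite{LalleyGatzouras1992}, which include
those of Bedford and McMullen.

We call $i^{(l)} = (\fii_{i,1},\ldots,\fii_{i,l})$ the \emph{$l$th
truncation} of $i$ and put $I_l = \{ i^{(l)} : i \in I \}$. The set
$I_0$ consists of the empty truncation, and $I_d$ is identified with
$I$. We write $b \succ a$ if $b \in I_l$ extends $a \in I_{l-1}$. Note
that $\lambda_l(i)$ depends only on $i^{(l)}$. The sponge has
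\emph{uniform fibres} if there are $s_1,\ldots,s_d \ge 0$ such that
\begin{equation} \label{eq:uniform}
  \sum_{b \succ a} \lambda_l(b)^{s_l} = 1
\end{equation}
for all $l \in \{1,\ldots,d\}$ and $a \in I_{l-1}$.

Let $\Sigma = I^\N$ and let $\pi(\iii) = \lim_{n \to \infty} \fii_{i_1}
\circ \cdots \circ \fii_{i_n}(0)$ for $\iii = (i_1,i_2,\ldots) \in
\Sigma$. Write $\lambda_l(\iii|_n) = \lambda_l(i_1) \cdots
\lambda_l(i_n)$, and for $0<r<1$ let $n_l(\iii,r)$ be the smallest $n$
with $\lambda_l(\iii|_n) \le r$. By \ref{G1}, we have $n_1(\iii,r) \ge
\cdots \ge n_d(\iii,r)$. The cubes are the usual approximate cubes
\begin{equation*}
  Q(\iii,r) = \{ \jjj \in \Sigma : j_n^{(l)} = i_n^{(l)} \text{ for all }
  l \text{ and all } n \le n_l(\iii,r) \}.
\end{equation*}
The numbers $n_l(\,\cdot\,,r)$ are constant on $Q(\iii,r)$, so these
sets form a partition $\QQ(r)$. We denote the smallest and the largest
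of the ratios $\lambda_l(i)$ by $\lambda_-$ and $\lambda_+$.

\begin{lemma} \label{thm:cubes}
  The partitions $\QQ(r)$ satisfy \ref{Q1}--\ref{Q3}.
\end{lemma}

\begin{proof}
  The condition \ref{Q1} is clear. The set $\pi(Q(\iii,r))$ lies in the
  box whose $l$th side is $\fii_{i_1,l} \circ \cdots \circ
  \fii_{i_n,l}([0,1])$ with $n = n_l(\iii,r)$. All the sides have length
  between $\lambda_-r$ and $r$, which gives \ref{Q2}. If $\jjj \notin
  Q(\iii,r)$, take the smallest $l$, and then the smallest $n \le
  n_l(\iii,r)$, with $j_n^{(l)} \ne i_n^{(l)}$. Then $n \le n_l(\jjj,r)$
  and $j_n^{(l-1)} = i_n^{(l-1)}$. By \ref{G2}, the $l$th sides of the
  two boxes have disjoint interiors. Comparing volumes, we get \ref{Q3}.
\end{proof}

For $n<m$, let $\tau_{n,m} \colon \Sigma \to \Sigma$ interchange the
$n$th and $m$th entries of a symbol. It is essential that the constant
in the next lemma does not depend on the distance between $n$ and $m$.

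\begin{lemma} \label{thm:swap}
  There is $M$ such that every $\tau_{n,m}$ is an $M$-exchange.
\end{lemma}

\begin{proof}
  Write $\tau = \tau_{n,m}$. If $r<\lambda_-^m$, then $n_l(\iii,r)>m$
  for all $\iii$ and $l$. Since $\lambda_l(\tau(\iii)|_k) =
  \lambda_l(\iii|_k)$ for $k \ge m$, it follows that $\tau$ maps
  $Q(\iii,r)$ onto $Q(\tau(\iii),r)$.

  Now let $r$ be arbitrary and choose $L \in \N$ with $\lambda_+^L \le
  \lambda_-$. For all $\jjj$ and $k$, we have $\lambda_l(\tau(\jjj)|_k)
  \le \lambda_-^{-1}\lambda_l(\jjj|_k)$. Hence $n_l(\tau(\jjj),r) \le
  n_l(\iii,r)+L$ for $\jjj \in Q(\iii,r)$. The cube $Q(\tau(\jjj),r)$ is
  therefore determined by $Q(\iii,r)$ and the entries of $\tau(\jjj)$ at
  the positions $n$, $m$, and $n_l(\iii,r)+k$, where $1 \le l \le d$ and
  $1 \le k \le L$. So we may take $M = (\#I)^{2+dL}$.
\end{proof}

If $p$ is a probability vector on $I$ and $b \in I_l$, then $p(b)$ is
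the sum of $p(i)$ over all $i$ with $i^{(l)} = b$. We call the $2k-1$
integers $n$ with $(k-1)^2 < n \le k^2$ the \emph{$k$th block}, and we
let $q_k(\iii)$ be the vector of the frequencies of the letters of
$\iii$ in this block. The use of a weak limit in the following proof is
borrowed from the theory of exchangeable sequences; compare
\cite{Kallenberg1988}.

\begin{proposition} \label{thm:frequencies}
  Suppose $h$ is exact for a sponge $E$ and $\mu$ is the measure of
  Corollary \ref{thm:symmetry}. Then $q_k(\iii)$ converges as $k \to
  \infty$ for $\mu$-almost all $\iii$.
\end{proposition}

\begin{proof}
  Choose a sequence of integers $m \to \infty$ along which, for every
  $i \in I$, the indicator function of $\{ \jjj : j_m = i \}$ converges
  weakly in $L^2(\mu)$. Denote the limit by $\jjj \mapsto p_\jjj(i)$.
  Then $p_\jjj$ is a probability vector for almost all $\jjj$.

  Fix $l \in \{1,\ldots,d\}$, $a \in I_{l-1}$, and $b \succ a$. For each
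  $n \in \N$, the cubes $Q_n(\iii) = Q(\iii,\lambda_l(\iii|_n))$ form a
  partition $\PP_n$ of $\Sigma$, and $\PP_{n+1}$ refines $\PP_n$. At the
  scale $r = \lambda_l(\iii|_n)$, we have $n_l(\iii,r) = n$ and, by
  \ref{G1}, $n_{l'}(\iii,r) \ge n+1$ for $l'<l$. Thus $Q_n(\iii)$
  prescribes the $l$th truncation of the $n$th entry, whereas its only
  condition on the entry $n+1$ is that the truncation of order $l-1$
  equals $i_{n+1}^{(l-1)}$. Define
  \begin{equation*}
    f_n(\iii) = \frac{\mu(\{ \jjj \in Q_n(\iii) : j_{n+1}^{(l)} = b
    \})}{\mu(Q_n(\iii))}.
  \end{equation*}
  This vanishes unless $i_{n+1}^{(l-1)} = a$.

  Suppose that $i_{n+1}^{(l-1)} = a$ and write $Q = Q_n(\iii)$. If $m$ is
  so large that $Q$ puts no condition on the $m$th entry, then
  $\tau_{n+1,m}$ maps the first of the sets
  \begin{equation*}
    \{ \jjj \in Q : j_{n+1}^{(l)} = b \text{ and } j_m^{(l-1)} = a \},
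    \qquad \{ \jjj \in Q : j_m^{(l)} = b \}
  \end{equation*}
  onto the second. We apply Corollary \ref{thm:symmetry} and Lemma
  \ref{thm:swap}, and let $m \to \infty$ along the chosen sequence. This
  gives
  \begin{equation*}
    \biggl| \int_{\{ \jjj \in Q \,:\, j_{n+1}^{(l)} = b \}} p_\jjj(a)
    \,d\mu(\jjj) - \int_Q p_\jjj(b) \,d\mu(\jjj) \biggr|
    \le M\eps(\iii,\lambda_l(\iii|_n))\,\mu(Q).
  \end{equation*}
  Since almost every $\iii$ is a Lebesgue point of $\jjj \mapsto
  p_\jjj$, we obtain
  \begin{equation} \label{eq:prediction}
    p_\iii(a)f_n(\iii) - p_\iii(b)\,\mathbf{1}\{ i_{n+1}^{(l-1)} = a \}
    \to 0
  \end{equation}
  almost everywhere as $n \to \infty$.

  The functions $\mathbf{1}\{ i_{n+1}^{(l)} = b \} - f_n(\iii)$ are
  bounded martingale differences with respect to the partitions
  $\PP_n$. By Azuma's inequality and the Borel--Cantelli lemma, their
  averages over the blocks tend to zero almost everywhere. Averaging
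  \eqref{eq:prediction} over the $k$th block thus yields
  \begin{equation*}
    p_\iii(a)\,q_k(\iii)(b) - p_\iii(b)\,q_k(\iii)(a) \to 0
  \end{equation*}
  almost everywhere. If $q_k(\iii)(a) \to p_\iii(a)$, then it follows
  that $q_k(\iii)(b) \to p_\iii(b)$; in the case $p_\iii(a)=0$, use
  $q_k(\iii)(b) \le q_k(\iii)(a)$. The hypothesis is trivial for $a \in
  I_0$, so induction on $l$ gives $q_k(\iii) \to p_\iii$.
\end{proof}

We next turn this into a lower bound for $h$. For a probability vector
$p$ on $I$, let
\begin{equation*}
  H_l(p) = -\sum_{i \in I} p(i) \log\frac{p(i^{(l)})}{p(i^{(l-1)})},
  \qquad \chi_l(p) = -\sum_{i \in I} p(i) \log\lambda_l(i).
\end{equation*}
Being a conditional entropy, $H_l$ is nonnegative, continuous, and
concave. The sum $H_1+\cdots+H_d$ is the entropy of $p$, and
$0<\chi_1(p)<\cdots<\chi_d(p)$. We put $D_l = H_l/\chi_l$ and $D =
D_1+\cdots+D_d$. Given a sequence $\qq = (q_k)$ of probability vectors,
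write $q(t) = q_k$ for $(k-1)^2 < t \le k^2$. For $R>0$, define $T_l =
T_l(R)$ and $S_\qq(R)$ by
\begin{equation*}
  \int_0^{T_l} \chi_l(q(t)) \,dt = R, \qquad
  S_\qq(R) = \sum_{l=1}^d \int_0^{T_l} H_l(q(t)) \,dt.
\end{equation*}
Note that $T_1 \ge \cdots \ge T_d$ and that each $T_l$ is comparable to
$R$.

\begin{lemma} \label{thm:lower}
  If $h$ is exact for a sponge, then there is a convergent sequence
  $\qq$ such that
  \begin{equation*}
    \log h(e^{-R}) \ge -S_\qq(R) - O(\sqrt{R}\log R)
  \end{equation*}
  as $R \to \infty$.
\end{lemma}

\begin{proof}
  Let $\mu$ be as in Corollary \ref{thm:symmetry}, and let
  $\Sigma_k(\iii)$ be the set of all $\jjj$ with $q_j(\jjj) = q_j(\iii)$
  for $j \le k$. For each $k$, there are at most $(2k)^{k\#I}$ such
  sets. Hence those of measure less than $k^{-2}(2k)^{-k\#I}$ have total
  measure at most $k^{-2}$. By the Borel--Cantelli lemma and Proposition
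  \ref{thm:frequencies}, there is $\iii$ such that $\qq = (q_k(\iii))$
  converges and
  \begin{equation} \label{eq:popular}
    \log\mu(\Sigma_k(\iii)) \ge -O(k\log k).
  \end{equation}

  Given $R$, let $k_l = \lceil \sqrt{T_l} \rceil$. For $\jjj \in
  \Sigma_{k_1}(\iii)$ we have
  \begin{equation*}
    -\log\lambda_l(\jjj|_{k_l^2}) = \int_0^{k_l^2} \chi_l(q(t)) \,dt
    \ge R.
  \end{equation*}
  So $Q(\jjj,e^{-R})$ is determined by the $l$th truncations of the
  entries in the first $k_l$ blocks, $l = 1,\ldots,d$. Once the
  truncations of order $l-1$ in the $k$th block are known, the number of
  ways to extend them to order $l$ with the prescribed frequencies is a
  product of multinomial coefficients, which is at most
  $\exp((2k-1)H_l(q_k))$. Therefore $\Sigma_{k_1}(\iii)$ meets at most
  \begin{equation*}
    \exp\biggl( \sum_{l=1}^d \sum_{k \le k_l} (2k-1)H_l(q_k) \biggr)
    = \exp\bigl( S_\qq(R) + O(\sqrt{R}) \bigr)
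  \end{equation*}
  cubes of $\QQ(e^{-R})$. Each of them has $\mu$-measure
  $O(h(e^{-R}))$. As $k_1 = O(\sqrt{R})$, the claim follows from
  \eqref{eq:popular}.
\end{proof}

In the other direction, we use product measures with varying weights,
as in \cite{Peres1994} and \cite{DasSimmons2017}.

\begin{lemma} \label{thm:product}
  Suppose the entries of the vectors in $\qq$ are bounded away from
  zero, and let $\nu$ be the product measure on $\Sigma$ under which the
  $n$th entry has the distribution $q(n)$. Then, for $\nu$-almost all $\iii$,
  \begin{equation*}
    \log\nu(Q(\iii,e^{-R})) = -S_\qq(R) + O(\sqrt{R}\log R).
  \end{equation*}
\end{lemma}

\begin{proof}
  By the definition of the cubes,
  \begin{equation*}
    \log\nu(Q(\iii,r)) = \sum_{l=1}^d \sum_{n \le n_l(\iii,r)}
    \log\frac{q(n)(i_n^{(l)})}{q(n)(i_n^{(l-1)})}.
  \end{equation*}
  For fixed $l$, the terms are bounded and independent, with means
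  $-H_l(q(n))$. The same is true of $\log\lambda_l(i_n)$, with means
  $-\chi_l(q(n))$. By Hoeffding's inequality and the Borel--Cantelli
  lemma, in both cases the sum of the first $N$ terms is almost surely
  within $O(\sqrt{N}\log N)$ of its mean. The second estimate gives
  $n_l(\iii,e^{-R}) = T_l + O(\sqrt{R}\log R)$, and then the first one
  gives the claim.
\end{proof}

If the fibres are not uniform, then every convergent sequence can be
improved by more than these error terms.

\begin{lemma} \label{thm:improve}
  Suppose the sponge does not have uniform fibres and $\qq$ converges.
  Then there are $\beta>\tfrac12$, $c>0$, and a sequence $\qq'$ of
  probability vectors with entries bounded away from zero such that
  \begin{equation*}
    S_{\qq'}(R) \ge S_\qq(R) + cR^\beta
  \end{equation*}
  for all large $R$.
\end{lemma}

\begin{proof}
  Let $p = \lim q_k$. Then $T_l = (1+o(1))R/\chi_l(p)$ and $S_\qq(R) =
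  D(p)R + o(R)$. If $p$ does not maximize $D$, then $D(p')>D(p)$ for
  some $p'$ with positive entries, and the constant sequence $p'$ works
  with $\beta=1$. So assume that $p$ maximizes $D$.

  The entries of $p$ are positive. Otherwise, let $u$ be the uniform
  vector and replace $p$ by $(1-\eps)p+\eps u$. Each $\chi_l$ changes by
  $O(\eps)$, and by concavity each $H_l$ decreases by at most
  $O(\eps)$. But $H_1+\cdots+H_d$ increases by at least a constant times
  $\eps\log(1/\eps)$, and so $D$ increases when $\eps$ is small.

  Put $s_l = D_l(p)$ and $G_l = H_l - s_l\chi_l$. The function $G_l$ is
  concave on the simplex, smooth near $p$, and $G_l(p)=0$. We claim that
  $p$ is not a critical point of every $G_l$ on the simplex. If it were,
  then $G_l \le 0$ everywhere for all $l$. We have
  \begin{equation*}
    G_l(q) = \sum_{a \in I_{l-1}} q(a) \sum_{b \succ a} \frac{q(b)}{q(a)}
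    \log\frac{\lambda_l(b)^{s_l}}{q(b)/q(a)}.
  \end{equation*}
  By Jensen's inequality, the largest possible value of the inner sum is
  $\log Z(a)$, where $Z(a) = \sum_{b \succ a} \lambda_l(b)^{s_l}$.
  Choosing $q$ with $q(a)=1$, we see that $Z(a) \le 1$ for all $a$. On
  the other hand, $0 = G_l(p) \le \sum_a p(a)\log Z(a)$. Hence $Z(a)=1$
  for all $a$ and $l$. This is \eqref{eq:uniform}, which we have
  excluded.

  Thus there is $v \in \R^I$ with $\sum_i v(i) = 0$ such that the
  derivatives $g_l$ of $G_l$ at $p$ in the direction $v$ are not all
  zero. Since the numbers $\chi_l(p)$ are distinct, the functions
  $\beta \mapsto \chi_l(p)^{-\beta}$ are linearly independent on
  $(\tfrac12,1)$. Changing the sign of $v$ if necessary, we find
  $\beta \in (\tfrac12,1)$ with
  \begin{equation} \label{eq:gain}
    \sum_{l=1}^d g_l\,\chi_l(p)^{-\beta} > 0.
  \end{equation}
  Let $q_k' = q_k + \beta k^{2\beta-2}v$ for large $k$, and $q_k' = p$
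  for the remaining $k$. Then $q_k' \to p$, and the integral over
  $(0,T)$ of the step function with the value $\beta k^{2\beta-2}$ on
  $((k-1)^2,k^2]$ is $(1+o(1))T^\beta$. Denote the times associated
  with $\qq'$ by $T_l'$. As $\chi_l$ is linear and bounded away from
  zero, we have $T_l' - T_l = O(R^\beta)$.

  By the definition of $T_l$,
  \begin{equation*}
    S_\qq(R) = \sum_{l=1}^d \biggl( s_lR + \int_0^{T_l} G_l(q(t)) \,dt
    \biggr),
  \end{equation*}
  and likewise for $\qq'$. Therefore
  \begin{equation*}
    S_{\qq'}(R) - S_\qq(R) = \sum_{l=1}^d \biggl( \int_0^{T_l}
    \bigl( G_l(q'(t)) - G_l(q(t)) \bigr) \,dt
    + \int_{T_l}^{T_l'} G_l(q'(t)) \,dt \biggr).
  \end{equation*}
  The first integral is $(g_l+o(1))T_l^\beta$, since $G_l(q_k') -
  G_l(q_k) = (g_l+o(1))\beta k^{2\beta-2}$. The second is $o(R^\beta)$,
  since $G_l(q_k') \to 0$. The difference is thus $(1+o(1))R^\beta$
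  times the positive number in \eqref{eq:gain}.
\end{proof}

\begin{theorem} \label{thm:main}
  If a sponge $E$ does not have uniform fibres, then for every gauge
  function $h$ the measure $\HH^h|_E$ is either zero or not
  $\sigma$-finite.
\end{theorem}

\begin{proof}
  Suppose $h$ is exact. Take $\qq$ from Lemma \ref{thm:lower}, let
  $\qq'$ be given by Lemma \ref{thm:improve}, and let $\nu$ be the
  product measure associated with $\qq'$. By Lemma \ref{thm:product},
  \begin{equation*}
    \log\frac{\nu(Q(\iii,e^{-R}))}{h(e^{-R})} \le -cR^\beta +
    O(\sqrt{R}\log R) \to -\infty
  \end{equation*}
  for $\nu$-almost all $\iii$. By Lemma \ref{thm:density}, the measure
  $\HH^h|_E$ is not $\sigma$-finite, a contradiction.
\end{proof}

The sponges having an exact gauge function can now be described
completely.

\begin{corollary} \label{thm:equivalence}
  Each of the following properties of a sponge $E$ implies the others:
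  \begin{enumerate}
  \item Some gauge function is exact for $E$.
  \item $0 < \HH^s(E) < \infty$, where $s = \dimh(E)$.
  \item $E$ is Ahlfors regular.
  \item $E$ has uniform fibres.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Theorem \ref{thm:main} shows that (1) implies (4). Assuming
  \eqref{eq:uniform}, the weights $\prod_l \lambda_l(i)^{s_l}$ define a
  Bernoulli measure $\nu$ for which $\nu(Q(\iii,r)) = \prod_l
  \lambda_l(\iii|_{n_l(\iii,r)})^{s_l}$. This is comparable to $r^s$,
  where $s = s_1+\cdots+s_d$, and $s>0$ since $\#I \ge 2$. By \ref{Q2}
  and \ref{Q3}, the measure $\nu \circ \pi^{-1}$ of a ball of radius $r<1$
  centred in $E$ is comparable to $r^s$. This is (3), and (2) and (1)
  follow.
\end{proof}

\begin{remark}
  The proof uses no formula for $\dimh(E)$. This matters when $d \ge 3$,
  since then the dimension can exceed the maximum of $D$; see
  \cite{DasSimmons2017}. The ordering \ref{G1} is used in Proposition
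  \ref{thm:frequencies} and Lemma \ref{thm:improve}, and we make no claim
  about general Bara\'nski carpets.
\end{remark}

\section{Critical gauge function} \label{sec:critical}

Let $E$ be a Bedford--McMullen carpet with non-uniform fibres, and let
$\alpha$ and $\gamma$ be as in \eqref{eq:dimension}. We identify $I_1$
with the set of nonempty columns and write
\begin{equation*}
  Z = \sum_j z_j^\alpha = m_1^\gamma, \qquad w_j = z_j^\alpha/Z, \qquad
  \xi(j) = \log z_j - \sum_{j'} w_{j'}\log z_{j'}.
\end{equation*}
The variance $\sigma^2 = \sum_j w_j\xi(j)^2$ is positive. Put $L =
-\log\alpha$ and
\begin{equation} \label{eq:constant}
  c_* = \frac{\sigma^2\alpha^2L^2}{2\log m_1}.
\end{equation}
The gauge function $h_c$ is given by \eqref{eq:peres} for small $r$; its
other values are immaterial. The two arguments below are sharpened forms
of the covering and the change of weights in \cite{Peres1994}.

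Let $\Lambda(\theta) = \log\sum_j w_je^{\theta\xi(j)}$ and
$\Lambda^*(a) = \sup_\theta (\theta a - \Lambda(\theta))$. The function
$\Lambda^*$ is convex, it vanishes only at the origin, and
\begin{equation} \label{eq:rate}
  \Lambda^*(a) = \frac{a^2}{2\sigma^2} + O(|a|^3)
\end{equation}
as $a \to 0$. Write $U_k(\iii) = \sum_{n \le k} \xi(i_n^{(1)})$, and let
$\mu_0$ be McMullen's Bernoulli measure, which gives the weight
$w_j/z_j$ to each letter in the column $j$. If $m_1^{-k} \le r <
m_1^{-k+1}$, then $n_1(\iii,r) = k$ and $n_2(\iii,r) = \alpha k+O(1)$.
Hence
\begin{align}
  \log\mu_0(Q(\iii,r)) &= -k\log Z + \alpha U_k(\iii) -
  U_{\lfloor \alpha k \rfloor}(\iii) + O(1), \label{eq:mcmullen} \\
  \log h_c(r) &= -k\log Z - \frac{ck\log m_1}{(\log k)^2} +
  O\Bigl( \frac{k}{(\log k)^3} \Bigr). \label{eq:gauge}
\end{align}

\begin{lemma} \label{thm:zero}
  If $c>c_*$, then $\HH^{h_c}(E)=0$.
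\end{lemma}

\begin{proof}
  Let $b = cL^{-2}\log m_1$ and choose $b'$ with $\sigma^2\alpha^2/2 <
  b' < b$. For $t \in \N$, put $k_t = \lceil \alpha^{-t} \rceil$, $r_t =
  m_1^{-k_t}$, and $A_t = U_{k_t}/k_t$. Both $A_{t-1}$ and $A_t$ are
  constant on each cube of $\QQ(r_t)$. Call such a cube \emph{cheap} if
  \begin{equation*}
    \alpha(A_{t-1}-A_t) \le b't^{-2} + \Lambda^*(A_t).
  \end{equation*}
  We have $\alpha k_t = k_{t-1}+O(1)$ and $\log k_t = tL+o(1)$. So by
  \eqref{eq:mcmullen} and \eqref{eq:gauge}, a cheap cube $Q$ satisfies
  \begin{equation*}
    h_c(r_t) \le \mu_0(Q)\exp\bigl( k_t\Lambda^*(A_t) -
    (b-b'+o(1))k_tt^{-2} \bigr).
  \end{equation*}
  The function $A_t$ takes at most $(k_t+1)^{m_1}$ values. By Chernoff's
  bound, it takes the value $a$ with probability at most
  $\exp(-k_t\Lambda^*(a))$. The sum of $h_c(r_t)$ over the cheap cubes
  of $\QQ(r_t)$ is therefore at most
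  \begin{equation*}
    (k_t+1)^{m_1}\exp\bigl( -(b-b'+o(1))k_tt^{-2} \bigr),
  \end{equation*}
  which is summable in $t$. The projection of a cube of $\QQ(r_t)$ is
  covered by four sets of diameter at most $r_t$. So it suffices to show
  that every $\iii$ lies in a cheap cube for infinitely many $t$.

  Suppose that at some $\iii$ we have, for all large $t$,
  \begin{equation} \label{eq:riccati}
    \alpha(A_{t-1}-A_t) > b't^{-2} + \Lambda^*(A_t).
  \end{equation}
  The sequence $A_t$ is bounded and eventually decreasing. Thus it
  converges, and \eqref{eq:riccati} forces the limit to be zero. Summing
  \eqref{eq:riccati} gives $\alpha A_t \ge b'/(t+1)$ for large $t$. On
  the other hand, $\sqrt{2b'}/\sigma > \alpha$. By \eqref{eq:rate} and
  the inequality of arithmetic and geometric means, there is $\eta>0$
  such that the right-hand side of \eqref{eq:riccati} is at least
  $(1+\eta)\alpha A_t/t$ for large $t$. Then $A_{t-1} \ge
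  (1+(1+\eta)/t)A_t$, whence $A_t = O(t^{-1-\eta})$. The two estimates
  are incompatible.
\end{proof}

The inequality \eqref{eq:riccati} is a discrete Riccati inequality. In
the critical case, we take the logarithmic correction from the
non-oscillation theory of the Euler equation; see \cite{Hille1948}.

\begin{lemma} \label{thm:infinite}
  If $0<c \le c_*$, then $\HH^{h_c}|_E$ is not $\sigma$-finite.
\end{lemma}

\begin{proof}
  We may assume that $c=c_*$. For large $u$, define
  \begin{equation*}
    a(u) = \sigma^2\alpha L \Bigl( \frac1u + \frac{1}{u\log u} \Bigr).
  \end{equation*}
  Then $a'(u) = O(u^{-2})$ and $a''(u) = O(u^{-3})$, and a direct
  calculation gives
  \begin{equation} \label{eq:euler}
    \alpha La'(u) + \frac{a(u)^2}{2\sigma^2} = -c_*\log m_1
    \Bigl( \frac{1}{u^2} + \frac{1}{(u\log u)^2} \Bigr).
  \end{equation}
  For large $n$, choose $\theta_n$ with $\Lambda'(\theta_n) = a(\log
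  n)$, and let $\theta_n=0$ for the remaining $n$. Let $\nu$ be the
  product measure whose $n$th factor gives the weight $w_j
  e^{\theta_n\xi(j)-\Lambda(\theta_n)}/z_j$ to each letter in the column
  $j$. For $m_1^{-k} \le r < m_1^{-k+1}$, we have
  \begin{equation*}
    \log\nu(Q(\iii,r)) = \log\mu_0(Q(\iii,r)) + \sum_{n \le k}
    \bigl( \theta_n\xi(i_n^{(1)}) - \Lambda(\theta_n) \bigr).
  \end{equation*}
  For large $n$, the $\nu$-mean of $\xi(i_n^{(1)})$ is $a(\log n)$ and
  that of the $n$th term of the last sum is $\Lambda^*(a(\log n))$. With
  $u = \log k$, comparison with integrals and \eqref{eq:rate} give
  \begin{align*}
    \int U_k \,d\nu &= k\bigl( a(u) - a'(u) + O(u^{-3}) \bigr), \\
    \int U_{\lfloor \alpha k \rfloor} \,d\nu &= \alpha k\bigl( a(u) -
    La'(u) - a'(u) + O(u^{-3}) \bigr), \\
    \sum_{n \le k} \Lambda^*(\Lambda'(\theta_n)) &= k\Bigl(
    \frac{a(u)^2}{2\sigma^2} + O(u^{-3}) \Bigr).
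  \end{align*}
  The sums are almost surely within $O(\sqrt{k}\log k)$ of their means,
  as in Lemma \ref{thm:product}. Combining \eqref{eq:mcmullen},
  \eqref{eq:gauge}, and \eqref{eq:euler}, we get
  \begin{equation*}
    \log\frac{\nu(Q(\iii,r))}{h_{c_*}(r)} = -\frac{c_*k\log m_1}{(u\log
    u)^2} + O(ku^{-3}) \to -\infty
  \end{equation*}
  for $\nu$-almost all $\iii$. Lemma \ref{thm:density} now gives the
  claim.
\end{proof}

Together, the two lemmas locate the transition.

\begin{theorem} \label{thm:critical}
  Let $E$ be a Bedford--McMullen carpet with non-uniform fibres and let
  $c_*$ be as in \eqref{eq:constant}. Then $\HH^{h_c}|_E$ is not
  $\sigma$-finite if $0<c \le c_*$, and it is zero if $c>c_*$.
\end{theorem}

\section{Examples} \label{sec:examples}

We start with the smallest carpet and with a measure explaining why the
$\sigma$-finite case needs a different argument from the finite one.

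\begin{example}
  Let $m_1=2$ and $m_2=3$, and select one rectangle from the first column
  and two from the second. Then $\gamma = \log_2(1+2^\alpha) \approx
  1.3497$ and $\sigma^2 = 2^\alpha(\log 2)^2/(1+2^\alpha)^2$, so that
  $c_* \approx 0.0070$. The measure $\HH^{h_c}(E)$ is infinite for
  $c \le c_*$ and zero for $c>c_*$. By Theorem \ref{thm:main}, no
  further refinement of $h_{c_*}$ is exact.
\end{example}

\begin{example}
  In the same carpet, let $K$ be the invariant set of the two mappings
  in the second column. It is a Cantor set on a vertical line, and
  $0<\HH^s(K)<\infty$ for $s = \log 2/\log 3$. Let $K'$ be the union of
  the images of $K$ under all finite compositions of the mappings
  $\fii_i$. The $3^n$ images of level $n$ have measure $2^{-n}\HH^s(K)$
  each, and they meet in at most finitely many points. Thus
  $\HH^s|_{K'}$ is an infinite $\sigma$-finite measure on $E$ which is
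  preserved by the translations between cylinders of equal level.
  Invariance under these translations therefore does not single out the
  uniform measure among the $\sigma$-finite ones.
\end{example}

The results of Section \ref{sec:saturated} also apply to sets which are
not generated by mappings.

\begin{example} \label{ex:golden}
  Let $\Sigma$ be the set of all $\iii \in \{0,1\}^\N$ with
  $i_ni_{2n}=0$ for every $n$, and let $\pi(\iii) = \sum_n i_n2^{-n}$.
  The set $E = \pi(\Sigma)$ is the \emph{multiplicative golden mean
  shift} of \cite{KenyonPeresSolomyak2012} and
  \cite{PeresSolomyak2013}. We show that it has no exact gauge function.
  For $2^{-n} \le r < 2^{-n+1}$, let $\QQ(r)$ consist of the nonempty
  cylinders of length $n$ in $\Sigma$. Then \ref{Q1}--\ref{Q3} hold.
  Call the position $n$ \emph{free} for $\iii$ if $n$ is odd or
  $i_{n/2}=0$. At any other position, $i_n=0$.

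  Let $0<p<1$. We say that a probability measure $\nu$ on $\Sigma$ has
  \emph{parameter} $p$ if, for $\nu$-almost all $\iii$, the conditional
  probability of $i_n=0$ given $i_1,\ldots,i_{n-1}$ tends to $p$ along
  the free positions. Such a measure exists for each $p$, since we may
  take all these probabilities equal to $p$. Let $f_n$ be the number of
  free positions and $g_n$ the number of ones up to $n$. Then $f_n =
  n-g_{\lfloor n/2 \rfloor}$, and the strong law for martingales gives
  $g_n = (1-p)f_n+o(n)$ almost everywhere. Hence $\limsup_n |f_n/n -
  2/(3-p)|$ is at most $(1-p)/2$ times itself, and so $f_n/n \to
  2/(3-p)$. It follows that almost everywhere
  \begin{equation} \label{eq:golden}
    -\frac1n \log\nu(Q(\iii,2^{-n})) \to s(p) =
    \frac{-2(p\log p + (1-p)\log(1-p))}{3-p}.
  \end{equation}
  For constant probabilities, this computation is in
  \cite{KenyonPeresSolomyak2012}.

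  Suppose $h$ is exact and let $\mu$ be as in Corollary
  \ref{thm:symmetry}. Fix $N \in \N$. Let $n \ge 2$ be free for $\iii$ and
  put $Q = Q(\iii,2^{-n+1})$. For a binary word $u$ of length $N+1$ with
  no two consecutive ones, let $A_u$ be the set of $\jjj \in Q$ with
  $(j_n,j_{2n},\ldots,j_{2^Nn}) = u$. If $u$ and $u'$ have the same last
  letter, then rewriting these entries interchanges $A_u$ and $A_{u'}$.
  Extended by the identity, this mapping is a $3$-exchange. Thus
  $|\mu(A_u)-\mu(A_{u'})| \le 3\eps(\iii,2^{-n+1})\mu(Q)$. Among the
  words $u$ with a given last letter, the proportion beginning with $0$
  is a quotient of consecutive Fibonacci numbers, and it tends to
  $p_0 = (\sqrt5-1)/2$ as $N \to \infty$. Letting first $n$ and then $N$
  tend to infinity, we see that $\mu$ has parameter $p_0$. Since a
  multiple of $\mu$ is admissible, \eqref{eq:golden} yields
  \begin{equation*}
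    \log h(2^{-n}) \ge -s(p_0)n - o(n).
  \end{equation*}
  The derivative $s'(p)$ has the sign of $2\log(1-p)-3\log p$, which is
  negative at $p_0$ because $1-p_0 = p_0^2$. So $s(p)>s(p_0)$ for some
  $p$. By \eqref{eq:golden}, a measure with parameter $p$ satisfies the
  assumption of Lemma \ref{thm:density}. This contradicts the exactness
  of $h$.
\end{example}

\end{document}
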